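\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\Syn}{\operatorname{Syn}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Smallest generators of limit varieties]
{The orders of smallest generators of limit varieties of additively idempotent semirings}
\author{Claude}
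\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Yue proved that five is the least order of an additively idempotent
semiring generating a limit variety. We show that every integer $n\geq5$ is
the order of a smallest generator of some limit variety, and that this
generator can be chosen not to be strongly nonfinitely based. For $n\geq6$
the variety can also be chosen to have finitely many subvarieties. The number
of limit varieties with all these properties is at least $n^{(1/11-o(1))n}$.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is a set with
a semilattice operation $+$ and an associative multiplication that distributes
over $+$ from the left and from the right. Our signature contains no constants.
We write $\Var(A)$ for the variety generated by $A$.

A \emph{limit variety} is a variety that is minimal among those having no
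finite equational basis. A \emph{Cross variety} is a finitely based variety
that has a finite generator and finitely many subvarieties. A finite
ai-semiring is \emph{strongly nonfinitely based} if it lies in no finitely
based variety with a finite generator.

The first explicit limit varieties of ai-semirings are due to Ren, Jackson,
Zhao and Lei \cite{RJZL}. Their finite generators are the eight-element
semiring $S_c(abc)$ and the flat extensions of certain groups of order
$p^{2m+1}$. Lyu, Ren and Yue \cite{LRY} and Shao, Ren and Gao \cite{SRG} found
the six-element generators $SR_6$ and $TR_6$, and \cite{SRG} shows that neither
is strongly nonfinitely based. A way to obtain limit varieties from classes of
graph-like structures is given in \cite[Theorem~6.4]{Hard}.

Ma and Yue \cite[Theorem~1.1]{MY} constructed a five-element ai-semiring that
generates a limit variety and is not strongly nonfinitely based. They also
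proved that a limit variety has no generator with fewer than five elements.
Wang and Wang \cite{WW} then showed that exactly two limit varieties have a
five-element generator.

Call the least order of a generator the \emph{order} of a finitely generated
variety, and let $\lambda(n)$ be the number of limit varieties of ai-semirings
of order $n$. The last two results say that $\lambda(n)=0$ for $n\leq4$ and
$\lambda(5)=2$. We determine all $n$ for which $\lambda(n)>0$, and we show
that $\lambda(n)$ grows faster than every exponential function.

\begin{thm}\label{thm:main}
A limit variety of ai-semirings of order $n$ exists if and only if $n\geq5$.
More precisely, the following statements hold.
\begin{enumerate}
\item For every $n\geq5$ there is an $n$-element ai-semiring that is not
strongly nonfinitely based and generates a limit variety having no smaller
generator. For $n\geq6$ it can be chosen so that every proper subvariety is a
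Cross variety and the number of subvarieties is finite.
\item For every $n\geq132$, at least $(\lfloor n/11\rfloor-12)!$ distinct
varieties have all the properties in \textup{(1)}. In particular,
$\lambda(n)\geq n^{(1/11-o(1))n}$.
\end{enumerate}
\end{thm}

The cases $n\leq5$ are the theorem of Ma and Yue, and for $n=6,8$ we use the
known varieties $\Var(SR_6)$ and $\Var(S_c(abc))$. The other cases are proved
here without using any classification of small semirings.

Our semirings are built from syntactic semirings in the sense of Pol\'ak
\cite{Polak01}. We study varieties through their languages, following
\cite{Polak04}; this point of view is also used in \cite{MY}. Odd cycles serve
as an obstruction to a finite basis, as they do in \cite{LRY,SRG}. To handle
proper subvarieties we adapt the theorem of Ne\v{s}et\v{r}il and Ossona de
Mendez \cite{NO} that structures of bounded tree-depth have cores of bounded
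size.

Section~\ref{sec:pre} contains the general criteria. Section~\ref{sec:odd}
treats the odd orders from seven onwards, and Section~\ref{sec:ten} treats
order ten. Section~\ref{sec:graphs} gives the even orders from twelve onwards
and the varieties counted in (2). These results are assembled in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

All alphabets are finite. As usual, $X^+$ is the set of nonempty words over
$X$, and $X^*=X^+\cup\{\eps\}$. The length of a word $\bw$ is $\ell(\bw)$. A
term is regarded as a finite nonempty subset of $X^+$. We write
$\bq\preceq\bu$ for the identity $\bq+\bu\approx\bu$, and $a\leq b$ for the
equality $a+b=b$. Every identity is equivalent to finitely many identities
$\bq\preceq\bu$ in which $\bq$ is a word. A \emph{word substitution} is a
homomorphism $Y^+\to X^+$.

\subsection{Closed languages}

Let $K\subseteq X^+$ be a language. A \emph{context} of a term $\bu$ is a pair
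$(\bs,\bt)\in X^*\times X^*$ with $\bs\bu\bt\subseteq K$. Identifying terms
that have the same contexts gives the \emph{syntactic semiring} $\Syn(K)$. The
class of $\bu$ is denoted by $[\bu]$. The contexts of a sum are the common
contexts of its summands, so the elements of $\Syn(K)$ correspond to the
intersections of finite nonempty families of context sets of words.

An element is \emph{accepted} if it has the context $(\eps,\eps)$. When they
exist, $\omega$ denotes the element having only this context and $\infty$ the
element having no context. The latter is the greatest element and a
multiplicative zero.

An ai-semiring $B$ \emph{recognizes} $K$ if $K=\{\bw:\varphi(\bw)\leq b\}$ for
some $\varphi:X\to B$ and $b\in B$. Terms with the same value under $\varphi$
then have the same contexts. Hence $\Syn(K)$ is a homomorphic image of a
subsemiring of $B$.

For a variety $\cV$, call $K$ \emph{$\cV$-closed} if $\bu\subseteq K$ and
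$\cV\models\bq\preceq\bu$ imply $\bq\in K$. Since identities are preserved by
substitution and by multiplication with words, this is equivalent to
$\Syn(K)\in\cV$. Every language recognized by a member of $\cV$ is closed. So
are intersections of closed languages and their inverse images under word
substitutions.

A \emph{basic language} of a syntactic semiring $A$ is a language
\[
 \{\bw\in X^+: s\,\varphi(\bw)\,t\text{ is accepted}\},
\]
where $\varphi:X\to A$ and each of $s,t$ is an element of $A$ or is absent. We
call it \emph{plain} when both are absent.

\begin{lem}\label{lem:basic}
Let $\cV$ be generated by finitely many finite syntactic semirings. A nonempty
language over $X$ is $\cV$-closed if and only if it is an intersection of
their basic languages, the empty intersection being $X^+$.
\end{lem}
\begin{proof}
Basic languages are closed. Let $K$ be nonempty and closed, and let
$\bq\notin K$. There are finitely many basic languages over $X$. Hence there
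is a term $\bu\subseteq K$ such that every basic language containing $\bu$
contains $K$. The identity $\bq\preceq\bu$ fails in a generator under some
assignment $\varphi$, so $\varphi(\bu)$ has a context that $\varphi(\bq)$
lacks. This gives a basic language containing $K$ and omitting $\bq$.
\end{proof}

\begin{lem}\label{lem:split}
Let $A=\Syn(K_0)$ be finite, let $\bu_0\subseteq K_0$ be a term, and let
$\bq_0\notin K_0$ be a word. Suppose that every basic language of $A$ over the
alphabet of $K_0$ that contains $\bu_0$ contains $K_0$, and equals $K_0$ if it
omits $\bq_0$. Then every proper subvariety of $\Var(A)$ satisfies
$\bq_0\preceq\bu_0$, and every generator of $\Var(A)$ of order at most $|A|$
is isomorphic to $A$.
\end{lem}
\begin{proof}
Suppose that $B\in\Var(A)$ fails $\bq_0\preceq\bu_0$. Then $B$ recognizes a
closed language containing $\bu_0$ and omitting $\bq_0$. By
Lemma~\ref{lem:basic}, this language is $K_0$. Thus $A$ is a homomorphic image
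of a subsemiring of $B$, which proves the first assertion. The second follows
because the identity fails in $A$, and therefore in every generator of
$\Var(A)$.
\end{proof}

\subsection{Two criteria for finite basability}

A language $K\subseteq X^+$ is \emph{$N$-locally $\cV$-closed} if
$\psi^{-1}(K)$ is $\cV$-closed for every word substitution $\psi:Y^+\to X^+$
with $|Y|\leq N$.

\begin{lem}\label{lem:nfb}
If for every $N$ some language is $N$-locally $\cV$-closed but not
$\cV$-closed, then $\cV$ is nonfinitely based.
\end{lem}
\begin{proof}
Suppose that $\cV$ has a finite basis of identities $\bq\preceq\bu$. Choose
$N$ so that, for each of them, $\ell(\bq)$ plus the number of variables is at
most $N-2$. We show that $\Syn(K)$ satisfies the basis whenever $K$ is
$N$-locally closed.

Let $\varphi$ be a substitution of terms with
$\bs\varphi(\bu)\bt\subseteq K$, and let $\bq'$ be a summand of
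$\varphi(\bq)$. Delete summands from the terms $\varphi(x)$, retaining those
used to form $\bq'$ and at least one in each term. At most $N-2$ summands need
remain. Introduce a new letter for each of them and for each nonempty word
among $\bs,\bt$, and let $\psi$ send these letters to the words they
represent. From $\bq\preceq\bu$ we obtain an identity $\bq''\preceq\bu''$ of
$\cV$ in the new letters with $\psi(\bu'')\subseteq K$ and
$\psi(\bq'')=\bs\bq'\bt$. Hence $\bs\bq'\bt\in K$. Thus $\Syn(K)\in\cV$ and
$K$ is closed, contrary to the hypothesis.
\end{proof}

A language $K\subseteq X^+$ is \emph{$N$-foldable} if for every word
$\bq\notin K$ there is a word substitution $\theta:X^+\to X^+$, taking at most
$N$ values on $X$, with $\theta(K)\subseteq K$ and $\theta(\bq)\notin K$. Such
a substitution factors as $\theta=\psi\sigma$, where $\sigma$ maps $X$ to an
alphabet of at most $N$ letters.

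\begin{lem}\label{lem:fold}
Let $\cM$ be a locally finite variety. Suppose that, for some $N$, every
$N$-locally $\cM$-closed language is $N$-foldable. Then $\cM$ and all its
subvarieties are Cross varieties.
\end{lem}
\begin{proof}
Let $\cW\subseteq\cM$, and let an ai-semiring $B$ satisfy the $N$-variable
identities of $\cW$. Suppose that an identity $\bq\preceq\bu$ of $\cW$ fails
in $B$ under $\varphi$. The language $\{\bw:\varphi(\bw)\leq\varphi(\bu)\}$ is
$N$-locally $\cM$-closed and omits $\bq$. Choose $\theta=\psi\sigma$ as above.
Then $\sigma(\bq)\preceq\sigma(\bu)$ is an $N$-variable identity of $\cW$ that
fails in $B$ under $\varphi\psi$, a contradiction.

Thus $\cW$ is defined by its $N$-variable identities. These correspond to a
congruence on the finite $N$-generated free algebra of $\cM$, so there are
finitely many possibilities for $\cW$. Each is finitely based, by Birkhoff's
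theorem that the $N$-variable identities of a finite algebra follow from
finitely many of them \cite[Chapter~V, \S4]{BS}. Finally, a locally finite
variety with finitely many subvarieties is generated by one of its finite free
algebras.
\end{proof}

\subsection{Languages without long paths}

Call a language \emph{short} if its words have length at most three. Let $\cN$
be the locally finite variety defined by $y\preceq x_1x_2x_3x_4$. The
$\cN$-closed languages over $X$ are $X^+$ and the short languages.

\begin{lem}\label{lem:N}
No finite member of $\cN$ is strongly nonfinitely based.
\end{lem}
\begin{proof}
The identity $\bq\preceq\bu$ fails in $\cN$ exactly when $\bu$ is short and
$\bq\notin\bu$. If $\ell(\bq)\leq3$, identify all letters not occurring in
$\bq$; otherwise identify all letters. The resulting identity still fails.
Hence the finitely based variety $\cN$ is generated by its finite free algebra
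on four generators.
\end{proof}

In the \emph{graph} of a language, two distinct letters are adjacent if they
occur in a common word of the language. Paths have distinct vertices but need
not be induced. A language is \emph{reduced} if distinct letters represent
distinct elements of its syntactic semiring.

\begin{lem}\label{lem:paths}
Let $\cM\subseteq\cN$. Suppose that there is an integer $h$ such that the
graph of a reduced short $\cM$-closed language never contains a path on $h$
vertices. Then $\cM$ and all its subvarieties are Cross varieties.
\end{lem}
\begin{proof}
Let $K\subseteq X^+$ be $N$-locally $\cM$-closed, where $N$ is large in terms
of $h$. We prove that $K$ is $N$-foldable. If $K$ is not short, then $K=X^+$
and there is nothing to prove. Replacing a letter by another with the same
contexts does not affect membership in $K$. We may therefore assume that $K$
is short and reduced.

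Suppose that its graph has a path on $h$ vertices. Let $Y$ consist of the
letters of words giving the edges of the path and of contexts distinguishing
its vertices. We can take $|Y|\leq3h+h^2\leq N$, so $K\cap Y^+$ is closed.
Restrict it to one letter from each of its syntactic classes of letters,
retaining the vertices of the path. The result is a reduced short closed
language containing the same path, a contradiction.

Let $\bq\notin K$. Let $Z$ be the set of letters of $\bq$ if $\ell(\bq)\leq3$,
and let $Z=\varnothing$ otherwise. It suffices to find a map $\theta:X\to X$
with bounded image that fixes $Z$ pointwise and satisfies
$\theta(K)\subseteq K$. Depth-first search gives a rooted forest on
$X\setminus Z$, of height less than $h$, in which adjacent letters are
comparable. Following \cite{NO}, we obtain $\theta$ by induction on the
height, with a bound depending only on the height and on $|Z|$.

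For the empty forest take the identity map. Otherwise, for each tree $T$,
apply the induction hypothesis to $K\cap(T\cup Z)^+$ with the root of $T$
added to $Z$. Every word of $K$ lies in some $(T\cup Z)^+$, so these maps
combine to a map preserving $K$. It sends each $T$ into $T'\cup Z$, where
$T'\subseteq T$ has bounded size. The languages $K\cap(T'\cup Z)^+$ fall into
a bounded number of isomorphism types over $Z$. Mapping each onto a
representative of its type completes the induction. Lemma~\ref{lem:fold} now
applies.
\end{proof}

\section{Limit varieties of odd order}\label{sec:odd}

Over the alphabet $\{x,y\}$, put
\begin{align*}
 K_2&=\{y\}\cup\{\bw:\text{each of $x,y$ occurs an odd number of times in }\bw\},\\
 K_k&=\{y\}\cup\{x^jy:j\equiv1\pmod k\}\qquad(k\geq3).
\end{align*}
Fix $k\geq2$, and put $A=\Syn(K_k)$, $g=[x]$, $a=[xy]$ and $u=[y]$.

Let $F$ be the set of products in $A$. If $k=2$, then $F=G\cup\{\infty\}$,
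where $G$ is the Klein four-group generated by $g$ and $a$. If $k\geq3$, then
$F=G\cup Ga\cup\{\infty\}$, where $G=\langle g\rangle$ is cyclic of order $k$
and acts regularly on $Ga$. In this case every product whose left factor is
outside $G$ equals $\infty$.

In both cases $|F|=2k+1$, distinct elements of $F$ have no common context, and
$a$ is the only accepted element of $F$. The contexts of $u$ are those of
$g^{-1}a$ together with $(\eps,\eps)$. The only further intersection of
context sets gives $\omega=u+a$. Therefore
\[
 A=F\cup\{u,\omega\},\qquad |A|=2k+3.
\]
As factors of a product, $u$ and $\omega$ act as $g^{-1}a$ and $\infty$,
respectively.

\subsection{The long words of a closed language}

In this section a word is \emph{long} if its length is at least two. The
semiring $A$ satisfies
\begin{gather}
 xyz\approx yxz,\qquad x^{k+1}y\approx xy,\qquad yz\preceq x^kyz,\label{eq:1}\\
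 x^{k-1}x'zt\preceq xy+x'y+zt,\label{eq:2}\\
 tz\preceq xy+yy'+zt,\label{eq:3}\\
 yx\preceq x+xy.\label{eq:4}
\end{gather}
Indeed, in a product different from $\infty$ every nonfinal factor acts as an
element of $G$, and this gives \eqref{eq:1}. If the right side of \eqref{eq:2}
is not $\infty$, its summands are equal, so $x$ and $x'$ act as the same
element of $G$. For $k=2$ the last two identities follow from commutativity.
For $k\geq3$, a right side different from $\infty$ forces $z,t\in G$ in
\eqref{eq:3} and $x,y\in G$ in \eqref{eq:4}.

Let $\cT$ be the variety defined by \eqref{eq:1}--\eqref{eq:3}. It is locally
finite by \eqref{eq:1}. For a language $K$, let $P$ be the set of letters that
occur in a nonfinal position of a word of $K$, and let $Q$ be the set of last
letters of long words of $K$.

\begin{lem}\label{lem:affine}
Let $K$ be $5$-locally $\cT$-closed. There are a finite abelian group $H$ with
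$kH=0$ and maps $\rho:P\to H$ and $\mu:Q\to H$ such that $\rho(P)$ generates
$H$ and the long words of $K$ are precisely the words
\begin{equation}\label{eq:affine}
 x_1\cdots x_my\in P^+Q\quad\text{with}\quad
 \rho(x_1)+\dots+\rho(x_m)+\mu(y)=0.
\end{equation}
Moreover, either $P\cap Q=\varnothing$, or $P=Q$ and $\rho-\mu$ has a constant
value $\tau$.
\end{lem}
\begin{proof}
We may assume that $K$ contains a long word. For $x\in P$, the first identity
in \eqref{eq:1} gives a long word of $K$ beginning with $x$. By \eqref{eq:2}
with $x'=x$ and the last identity in \eqref{eq:1}, a long word $\bw$ lies in
$K$ if and only if $x^k\bw$ does. For $\bp\in P^+$, let
$\bar\bp\in\mathbb Z_k^P$ count the letters of $\bp$ modulo $k$. Prefixing
$\prod_{x\in P}x^k$ and using \eqref{eq:1}, we see that membership of $\bp y$
in $K$ depends only on $\bar\bp$ and $y$.

For $y\in Q$, put $C_y=\{\bar\bp:\bp\in P^+,\ \bp y\in K\}$. By \eqref{eq:2},
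each $C_y$ is invariant under translation by any difference of two elements of
any $C_{y'}$. Hence all the sets $C_y$ are cosets of one subgroup $D$. Take
$H=\mathbb Z_k^P/D$, $\rho(x)=\bar x+D$ and $\mu(y)=-C_y$.

If $P\cap Q\ne\varnothing$, then \eqref{eq:3} shows that the long words of $K$
are closed under cyclic permutation. Thus $P=Q$. For $x,y\in P$, choose $\bp$
with $\bp xy\in K$. Then $y\bp x\in K$, so $\rho(x)+\mu(y)=\rho(y)+\mu(x)$.
\end{proof}

\begin{lem}\label{lem:affinefold}
Let $K$ be as in Lemma~\ref{lem:affine}, and let $\bq\notin K$. There is a
word substitution $\theta$, whose number of values on the letters is bounded
in terms of $k$, such that $\theta(\bq)\notin K$ and $\theta$ maps the
following words of $K$ into $K$: the long words, the letters outside
$P\cup Q$, and the letters $y\in Q$ with $\mu(y)=0$.
\end{lem}
\begin{proof}
Among the letters outside $P\cup Q$, send those in $K$ to one of their number,
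and do the same for those not in $K$. If $K$ has no long word, this suffices.
Otherwise fix a long word $\bw_0\in K$.

Extend $\rho$ additively to $P^+$, and put $\mu(\bp y)=\rho(\bp)+\mu(y)$ for
$\bp y\in P^+Q$. Let $Z$ consist of those of $\rho(\bq)$, $\mu(\bq)$ and
$\tau$ that are defined. Write $H$ as a direct sum of groups $\mathbb Z_m$
with $m\mid k$. Call two summands equivalent if they have the same order and
every element of $Z$ has the same coordinate in both. Replacing each
coordinate by the one at a fixed representative of its class defines an
endomorphism $\eta$ of $H$. It fixes $Z$ pointwise, and the order of its image
is bounded in terms of $k$.

For $h\in\eta(H)$, choose $\bp_h\in P^+$ with $\rho(\bp_h)=h$. Put
\[
 \theta(y)=\bp_{\eta\mu(y)}\bw_0\quad(y\in Q),\qquad
 \theta(x)=\bp_{\eta\rho(x)}\quad(x\in P\setminus Q).
\]
If $\bq$ is a letter, redefine $\theta(\bq)=\bq$. For every letter $x$, we
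have $\theta(x)\in P^+$ exactly when $x\in P$, and then
$\rho\theta(x)=\eta\rho(x)$. When $P=Q$, this uses $\eta(\tau)=\tau$.
Similarly, $\theta(x)\in P^*Q$ exactly when $x\in Q$, and then
$\mu\theta(x)=\eta\mu(x)$. Hence a long word $\bw$ lies in $P^+Q$ exactly when
$\theta(\bw)$ does, and then $\mu\theta(\bw)=\eta\mu(\bw)$. The assertions
follow from \eqref{eq:affine}.
\end{proof}

\subsection{The nonfinite basis property}

\begin{lem}\label{lem:oddnfb}
The semiring $A$ is nonfinitely based.
\end{lem}
\begin{proof}
For every even $m\geq2$ we construct a language $K$ that is not
$\Var(A)$-closed, together with $m$ one-letter words of $K$, the removal of
any one of which leaves a closed language. If $\psi$ is a word substitution on
fewer than $m$ letters, one of these $m$ words is outside its image and can be
removed without changing $\psi^{-1}(K)$. Thus $K$ is $(m-1)$-locally closed,
and Lemma~\ref{lem:nfb} applies.

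Suppose first that $k\geq3$. Let $e_1,\dots,e_m$ be the standard basis of
$H=\mathbb Z_k^m$, with indices taken modulo $m$. Take distinct letters
$x_i,y_i,z_i$, let $P$ consist of the $x_i$ and $Q$ of the $y_i$ and $z_i$,
and put
\[
 \rho(x_i)=\mu(y_i)=e_i,\qquad \mu(z_i)=e_{i+1}-e_i.
\]
Let $K$ consist of the letters in $Q$ and the words \eqref{eq:affine}.

Consider a basic language containing $K$, given by $\varphi,s,t$. Each
$\varphi(x_i)$ lies in $G$, say $\varphi(x_i)=g^{-r_i}$ with
$r_i\in\mathbb Z_k$. If the language is not plain, the words $y_i$ and
$x_i^{k-1}y_i$ give $a=g^{r_i}a$, so all $r_i$ are zero. If it is plain, then
$\varphi(y_i),\varphi(z_i)\in\{a,u\}$, so $r_i$ and $r_{i+1}-r_i$ lie in
$\{0,1\}$. Since $-1\notin\{0,1\}$, the equality $r_i=1$ implies $r_{i+1}=1$.
In either case $r_1=r_2$, and the basic language contains the word
$x_1^{k-1}y_2\notin K$. By Lemma~\ref{lem:basic}, $K$ is not closed.

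For $1\leq j\leq m$, let $\chi_j:H\to\mathbb Z_k$ send $e_i$ to $0$ if $i<j$
and to $1$ otherwise. These homomorphisms separate the elements of $H$. Assign
$g^{-\chi_j(e_i)}$ to $x_i$. To $y\in Q$ assign $u$ if $\chi_j\mu(y)=1$, and
$g^{-\chi_j\mu(y)}a$ otherwise. Every letter of $Q\setminus\{z_m\}$ receives
$a$ or $u$, whereas $z_m$ receives $ga$ when $j\geq2$. Hence the intersection
of the resulting $m$ plain basic languages is $K\setminus\{z_m\}$. By
symmetry, every $K\setminus\{z_i\}$ is closed.

Now let $k=2$. Let $K$ consist of the letters $x_1,\dots,x_m$ and the words in
which each of them occurs an odd number of times. A plain basic language
containing $K$ would assign $a$ or $u$ to every letter. As $m$ is even,
$x_1\cdots x_m$ would then have its value in $\langle g\rangle$, which is
impossible. Every other basic language containing $x_1$ contains
$x_1^3\notin K$. Thus $K$ is not closed.

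For each $\delta\in\{0,1\}^m$ with even coordinate sum, assign $g^{\delta_m}$
to $x_m$. For $i<m$, assign $a$ to $x_i$ if $\delta_i=0$ and $u$ if
$\delta_i=1$. A long word with $n_i$ occurrences of $x_i$ has value $a$ under
all these assignments exactly when the $n_i$ have the same parity and
$n_1+\dots+n_{m-1}$ is odd, that is, when all $n_i$ are odd. Therefore
$K\setminus\{x_m\}$ is closed, and so is every $K\setminus\{x_i\}$.
\end{proof}

\subsection{The proper subvarieties}

\begin{thm}\label{thm:odd}
For every $k\geq2$, the semiring $A=\Syn(K_k)$ generates a limit variety of
order $2k+3$. This variety has a greatest proper subvariety, all of whose
subvarieties are Cross varieties. The semiring $A$ is not strongly nonfinitely
based.
\end{thm}
\begin{proof}
We apply Lemma~\ref{lem:split} with $\bu_0=y+xy$ and $\bq_0=x^ky$. Let $K$ be
a basic language over $\{x,y\}$, given by $\varphi,s,t$, that contains $y$ and
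$xy$. If $x^ky\in K$, then $\mu(y)=\rho(x)=0$ in Lemma~\ref{lem:affine}. Hence
$K\supseteq K_k$; for $k=2$ we also use commutativity and $2H=0$.

Suppose that $x^ky\notin K$. Since $\varphi(x)$ acts as an element of $G$, the
elements $s\varphi(y)t$ and $s\varphi(x^ky)t$ can differ only if $K$ is plain
and $\varphi(y)\notin F$. Now $\varphi(xy)=a$ forces $\varphi(y)=u$ and
$\varphi(x)=g$, so $K=K_k$. Consequently $\Var(A)$ has order $2k+3$, and its
greatest proper subvariety $\cM$ is defined within it by
\begin{equation}\label{eq:5}
 x^ky\preceq y+xy.
\end{equation}

Let $K$ be $N$-locally $\cM$-closed, with $N$ large. A letter of $K\cap P$
belongs to $Q$ by \eqref{eq:1} and \eqref{eq:4}. A letter $y\in K\cap Q$
satisfies $\mu(y)=0$ by \eqref{eq:5}. Thus Lemma~\ref{lem:affinefold} shows
that $K$ is $N$-foldable. By Lemma~\ref{lem:fold}, all subvarieties of $\cM$
are Cross varieties. By Lemma~\ref{lem:oddnfb}, $\Var(A)$ is a limit variety.

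It remains to show that the finitely based variety $\cT$ has a finite
generator. All words in \eqref{eq:1}--\eqref{eq:3} are long, so whether a
language is $\cT$-closed depends only on its long words. Suppose that
$\bq\preceq\bu$ fails in $\cT$, and choose a closed language $K$ containing
$\bu$ and omitting $\bq$. If $\bq$ is a letter, identify all other letters.
The resulting identity still fails, because the language of all words except
$\bq$ is closed. If $\bq$ is long, factor the substitution in
Lemma~\ref{lem:affinefold} as $\psi\sigma$, where $\sigma$ maps the letters to
an alphabet $Y$ of bounded size. The closed language $\psi^{-1}(K)\cup Y$
contains $\sigma(\bu)$ and omits $\sigma(\bq)$. Hence $\cT$ is generated by a
free algebra of finite rank, and this algebra is finite.
\end{proof}

\section{A limit variety of order ten}\label{sec:ten}

Put
\[
 L_1=\{a,ab,cb,cd,ed\},\qquad L_2=\{b,ba,d,dc\},
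\]
and let $\cV$ be generated by $B_1=\Syn(L_1)$ and $B_2=\Syn(L_2)$. Writing
$1$, ${\cdot}x$ and $x{\cdot}$ for $(\eps,\eps)$, $(\eps,x)$ and $(x,\eps)$,
we have the following contexts:
\[
\begin{array}{c|ccccccc}
 &a&b&c&d&e&a+c&b+d\\\hline
 L_1&1,\,{\cdot}b&a{\cdot},\,c{\cdot}&{\cdot}b,\,{\cdot}d&c{\cdot},\,e{\cdot}&{\cdot}d&{\cdot}b&c{\cdot}\\
 L_2&b{\cdot}&1,\,{\cdot}a&d{\cdot}&1,\,{\cdot}c&\text{none}&\text{none}&1
\end{array}
\]
The first row, together with $\omega$ and $\infty$, lists the nine elements of
$B_1$. The seven columns, together with $(\omega,\infty)$, $(\infty,\omega)$
and $(\infty,\infty)$, form a subdirect product $A_{10}$ of $B_1$ and $B_2$.
Indeed, these ten pairs of context sets are closed under intersection, and
every product is one of the last three pairs. Thus $A_{10}$ is a ten-element
generator of $\cV$.

Regard a language $K$ whose words have length at most two as a digraph with an
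arc from $x$ to $y$ when $xy\in K$. In that case call $x$ a \emph{source} and
$y$ a \emph{sink}. A letter belonging to $K$ is \emph{marked}. Components and
paths refer to the underlying undirected graph. Call $K$ \emph{admissible} if
\begin{enumerate}
\item[(a)] no sink is marked or is a source;
\item[(b)] any two out-neighbours of a marked source have the same
in-neighbours;
\item[(c)] any two marked sources in one component have the same
out-neighbours.
\end{enumerate}

\begin{lem}\label{lem:adm}
A language $K\subsetneq X^+$ is $\cV$-closed if and only if it is admissible.
Every admissible language is $9$-foldable.
\end{lem}
\begin{proof}
Let $K$ be closed. Its words have length at most two, and we may assume that
it has an arc. By Lemma~\ref{lem:basic}, it is an intersection of plain basic
languages. The table shows that each of them satisfies (a). It also shows that
the corresponding assignment is constant on the out-neighbours of any marked
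source of $K$, and on the marked sources of any component of $K$. Hence $K$ is
admissible.

Conversely, let $K$ be admissible and let $\bq\notin K$. We construct a map
$\theta:X\to X$. First send all arcs to one arc, chosen with a marked source
if possible. Send the isolated letters to at most two isolated letters, marked
letters to a marked one and the others to an unmarked one. This gives
$\theta(K)\subseteq K$. It also gives $\theta(\bq)\notin K$, except possibly
when $\bq$ is a source $x$, or $\bq=xy$ with $x$ a source and $y$ a sink. In
those cases we redefine $\theta$ on the component $C$ of $x$, and in Case~1
also on that of $y$.

\emph{Case 1: $\bq=xy$ and $y\notin C$.} Map each of the two components onto
one of its own arcs, chosen with a marked source if possible.

\emph{Case 2: $\bq=x$.} If $C$ has no marked source, map it onto one of its
arcs $cb$. Otherwise connectedness gives arcs $ab,cb$ with $a$ marked and $c$
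unmarked. Send the marked sources to $a$, the other sources to $c$, and the
sinks to $b$.

\emph{Case 3: $\bq=xy$, $y\in C$, and $y$ has no marked in-neighbour.} Let $a$
be a marked source of $C$ if there is one, and let $a=x$ otherwise. A shortest
path from $a$ to $y$ begins $a,b,c,d$, and $ad\notin K$. Send $x$ and the
marked sources to $a$, the other sources to $c$, the sink $y$ to $d$, and the
other sinks to $b$.

\emph{Case 4: $\bq=xy$, $y\in C$, and $y$ has a marked in-neighbour $a$.} By
(b), $a$ and $x$ have no common out-neighbour, and by (c), $x$ is unmarked. A
shortest path from $a$ to $x$ begins $a,b,c,d,e$, and $eb\notin K$. Send the
marked sources to $a$, the out-neighbours of $a$ to $b$, and $x$ to $e$. Send
the remaining sources to $c$ and the remaining sinks to $d$. Arcs are
preserved by (c).

In each case $\theta(K)\subseteq K$, $\theta(\bq)\notin K$ and
$|\theta(X)|\leq9$. The same rules define an assignment into $B_1$, if we read
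$a,\dots,e$ as the letters of $L_1$, read the initially chosen arc as $ab$,
and send isolated letters to $\omega$ or $\infty$ according as they are marked
or not. In Case~1 we use $B_2$ instead, sending the component of $y$ to $dc$
and all other arcs to $ba$. The resulting plain basic language contains $K$
and omits $\bq$. Hence $K$ is closed.
\end{proof}

\begin{thm}\label{thm:ten}
The variety $\cV$ is a limit variety of order ten. It has finitely many
subvarieties, and the proper ones are Cross varieties.
\end{thm}
\begin{proof}
Let $m>2N+1$, and let $K$ consist of $x_0$, $x_m$ and the words $x_{i-1}y_i$,
$x_iy_i$ for $1\leq i\leq m$. It violates (c), so it is not closed. For a word
substitution $\psi$ on $N$ letters, some $x_i$ with $0<i<m$ occurs in no image
of length at most two. Deleting the two arcs at $x_i$ leaves an admissible
language with the same inverse image. By Lemmas~\ref{lem:adm}
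and~\ref{lem:nfb}, $\cV$ is nonfinitely based.

Let $\cM_1$ and $\cM_2$ be defined within $\cV$ by, respectively,
\[
 eb\preceq a+ab+cb+cd+ed,\qquad bc\preceq b+ba+d+dc.
\]
Suppose that an admissible language on $\{a,b,c,d,e\}$ contains $L_1$ and
omits $eb$. By (a), its only possible further words are $ad$, $c$ and $e$. The
first two are excluded by (b), and the third by (c). Similarly, an admissible
language on $\{a,b,c,d\}$ containing $L_2$ and omitting $bc$ equals $L_2$,
since (c) excludes $da$. Thus every member of $\cV\setminus\cM_j$ has $B_j$ as
a homomorphic image of a subsemiring.

It follows that every proper subvariety lies in $\cM_1$ or $\cM_2$. It also
follows that a generator of $\cV$ with at most nine elements would be
isomorphic to $B_1$. This is impossible, since $B_1\in\cM_2$ and
$B_2\notin\cM_2$. Hence $\cV$ has order ten.

Finally, let $K\ne X^+$ be $N$-locally $\cM_j$-closed, with $N$ large. Apply
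Lemma~\ref{lem:adm} to inverse images of $K$, using one extra letter that is
sent to a word outside $K$. We find that the words of $K$ have length at most
two, that (a) and (b) hold, and that (c) holds for marked sources with a
common out-neighbour. If $j=2$, the defining identity gives all of (c). If
$j=1$, induction along a path shows that an out-neighbour of a marked source
is adjacent to every source of its component, and (c) follows again. Thus $K$
is admissible, and Lemma~\ref{lem:fold} applies to $\cM_j$.
\end{proof}

\section{Limit varieties constructed from graphs}\label{sec:graphs}

\subsection{The semirings}

Let $\Gamma$ be a finite connected simple graph with at least one edge. Each
edge gives two opposite arcs $\alpha$ and $\bar\alpha$. We define short
languages $K(\Gamma)$ of two types.

\emph{Type I.} The letters are the vertices and one letter $z_e$ for each edge
$e$. The words are $vv'z_e$ and $v'vz_e$ for each edge $e=\{v,v'\}$. In the
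variant \emph{with cubes} we add all the words $z_e^3$.

\emph{Type II.} Fix integers $d\geq0$ and $r\geq1$, with $r=d+2$ if $d>0$. Put
$J=\{2,\dots,d+1\}$, and fix an injective partial map $\pi$ of $J$ into
itself, with a domain of size $p$. The letters are the vertices, the letters
$\alpha_1,\dots,\alpha_r$ for each arc $\alpha$, and the \emph{labels} $z$ and
$c_i$ for $i\in J$. Write $\alpha_0$ for the initial vertex of $\alpha$. The
words are
\[
\begin{array}{ll}
 \text{the \emph{links}}&
 \alpha_{i-1}\alpha_i\ \ (1\leq i\leq r,\ i\notin J)
 \quad\text{and}\quad\alpha_{i-1}\alpha_ic_i\ \ (i\in J),\\[2pt]
 \text{the \emph{centres}}&\alpha_r\bar\alpha_rz,\\[2pt]
 \text{the \emph{chords}}&c_ic_{\pi(i)}z\ \ (i\in\operatorname{dom}\pi).
\end{array}
\]
For $d=0$ there is also a variant \emph{with squares}, in which we add $v^2$
for every vertex $v$.

Fix one of these constructions. Let $\Pi$ be the path with vertices $1,2,3$ in
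this order, and put $A=\Syn(K(\Pi))$ and $\cV=\Var(A)$.

For a letter $x$, let $L(x)$ and $R(x)$ denote the elements of $A$, where they
exist, whose only contexts are $(\eps,x)$ and $(x,\eps)$, respectively. No
word of $K(\Pi)$ is a proper factor of another, so all these words represent
$\omega$, which is the only accepted element. If $xyt\in K(\Pi)$ is not a
cube, then $[xy]=L(t)$ and $[yt]=R(x)$. Distinct letters have distinct
classes, and we identify them with their classes.

Two different classes of words share a context in only two situations. With
cubes, $[z_e^2]$ has the contexts $(\eps,z_e)$ and $(z_e,\eps)$, and its sum
with $L(z_e)$ is $L(z_e)$. In Type~II, the letters that can follow a vertex
$v$ share just the context $(v,\eps)$. Their sums give the further element
$R(2)$ and, with squares, also $R(1)$ and $R(3)$.

Thus in Type~I the elements are five letters, two elements $L(z_e)$, three
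elements $R(v)$, $\omega$, $\infty$, and possibly two elements $[z_e^2]$. In
Type~II there are $4r+d+4$ letters, $d+1$ elements $L(t)$, and $4d+4+p$
elements $R(x)$ with $x$ not a vertex, besides $\omega$, $\infty$ and the
elements $R(v)$. Consequently
\begin{equation}\label{eq:orders}
 |A|=\begin{cases}
 12&\text{in Type I without cubes},\\
 14&\text{in Type I with cubes},\\
 4r+6d+p+12&\text{in Type II without squares},\\
 4r+14&\text{in Type II with squares}.
 \end{cases}
\end{equation}
The same description gives the following facts.
\begin{enumerate}
\item[(F1)] Three elements have product $\omega$ exactly when they are letters
forming a word of $K(\Pi)$. Every product of four elements is $\infty$, so a
basic language containing a word of length three is plain.
\item[(F2)] The pairs with product $\omega$ are the two-letter words of
$K(\Pi)$, the pairs $(x,R(x))$ and $(L(x),x)$, and, with cubes, the pairs
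$(z_e,[z_e^2])$ and $([z_e^2],z_e)$.
\item[(F3)] In Type~I, a triple with product $\omega$ is determined by any two
of its entries, and a pair by its first entry. In Type~II, such a triple is
determined by its first entry and also by its second entry. Such a pair is
determined by its second entry, and also by its first entry unless that entry
is a vertex.
\end{enumerate}

\subsection{The nonfinite basis property}

A graph homomorphism $\Gamma\to\Pi$ acts on vertices, arcs and edges. It
therefore induces an assignment into $A$, fixing the labels, that sends every
word of $K(\Gamma)$ to $\omega$.

\begin{lem}\label{lem:rigid}
An assignment $\varphi$ that sends every word of $K(\Gamma)$ to $\omega$ is
induced by a homomorphism $\Gamma\to\Pi$, except that with cubes it may be
constant with value some $z_e$.
\end{lem}
\begin{proof}
In Type~I this follows from (F1) and connectedness. In Type~II, the image of a
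centre $\alpha_r\bar\alpha_rz$ remains in $K(\Pi)$ when its first two letters
are interchanged. Hence it is a centre or a chord. If it is a chord, then
$r\geq3$ and $\varphi(\alpha_{r-1})=L(c_i)$ for some $i$. This is impossible,
because $\alpha_{r-1}$ occurs in a link of length three. The image is
therefore a centre $\beta_r\bar\beta_rz$. Applying (F3) to the links in
decreasing order of index gives $\varphi(\alpha_i)=\beta_i$ and
$\varphi(\bar\alpha_i)=\bar\beta_i$ for $0\leq i\leq r$, and shows that
$\varphi$ fixes the labels.
\end{proof}

\begin{lem}\label{lem:graphnfb}
The semiring $A$ is nonfinitely based.
\end{lem}
\begin{proof}
We first show that $K(\Gamma)$ is $\cV$-closed when $\Gamma$ is bipartite.
Send either colour class to $2$ and the other arbitrarily into $\{1,3\}$.
These homomorphisms separate the vertices, the arcs and the edges of $\Gamma$.
Suppose that all the induced assignments send a word $\bq$ to $\omega$. They
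preserve the kind and the numerical index of each letter. Thus $\bq$ has one
of the forms in the definition of $K(\Gamma)$, except possibly that two
vertices, arcs or edges required to coincide are different. For a word
$vv'z_e$, the vertices $v,v'$ have different colours, and each is required to
coincide with the end of $e$ of its own colour. Separation excludes every such
difference, so $\bq\in K(\Gamma)$. Hence $K(\Gamma)$ is an intersection of
basic languages. It remains so over a larger alphabet, since extra letters can
be sent to $\infty$.

Now let $\Gamma$ be an odd cycle with more than $3N$ edges, and let $v$ be a
vertex. There is no homomorphism $\Gamma\to\Pi$. By Lemma~\ref{lem:rigid},
every basic language containing $K(\Gamma)$ contains $v^3$. Thus $K(\Gamma)$
is not closed.

Let $\psi$ be a word substitution on $N$ letters. The images of length at most
three involve at most $3N$ letters. Hence there is an edge $e$ none of whose
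own letters ($z_e$, or $\alpha_i,\bar\alpha_i$ with $i\geq1$) is involved.
Then $\psi^{-1}(K(\Gamma))=\psi^{-1}(K(\Gamma-e))$, which is closed.
Lemma~\ref{lem:nfb} applies.
\end{proof}

\subsection{The proper subvarieties}

Let $\bu_0$ be the sum of the words of $K(\Pi)$. In Type~I put
$\bq_0=2\,3\,z_{\{1,2\}}$. In Type~II put $\bq_0=\alpha_r\bar\beta_rz$, where
$\alpha=(2,1)$ and $\beta=(2,3)$. Let $\cM$ be defined within $\cV$ by
$\bq_0\preceq\bu_0$.

\begin{pro}\label{pro:bounded}
The paths in the graphs of reduced short $\cM$-closed languages have bounded
length.
\end{pro}
\begin{proof}
Put $n=|A|$, and let $K$ be a nonempty such language. Write $K$ as the
intersection of basic languages given by $\varphi_i,s_i,t_i$, where $i\in I$.
Call the elements $\varphi_i(x)$ the \emph{coordinates} of a letter $x$. Since
$K$ is reduced, a letter is determined by its coordinates.

Consider first a path whose edges come from two-letter words. By (F3), the
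equation $s_ixyt_i=\omega$ determines $y$ from $x$ in Type~I, and $x$ from $y$
in Type~II. Hence every edge joins a letter to its image under a partial map
$f$, which acts on each coordinate by a partial map of $A$. An orbit of $f$
has at most $n+n!$ elements, and the path lies in the union of two orbits.
Such paths are therefore bounded.

We may now assume that $K$ has a word of length three. By (F1), a word then
lies in $K$ exactly when its value is $\omega$ in every coordinate.

\emph{Type I.} Let $T$ be the set of letters occurring in words of $K$ of
length three. All their coordinates are letters of $K(\Pi)$. By (F2), distinct
letters of $K(\Pi)$ cannot be joined by a chain of pairs with product
$\omega$. Hence distinct members of $T$ cannot be joined by a path of
two-letter words. It thus suffices to bound paths whose edges come from words
of length three.

Suppose that $xyt,xy't'\in K$. Checking coordinates shows that $K$ contains
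$yxt$, $y'xt'$ and, in the variant with cubes, $t^3$ and $(t')^3$. The
identity $\bq_0\preceq\bu_0$ gives $xy't\in K$, so $y=y'$ and $t=t'$ by (F3).
Moreover, a last letter $t$ can occupy the first or second place only in the
word $t^3$. Each component formed by the words of length three therefore
consists of one last letter $t$ and disjoint pairs $\{x,y\}$, whose members
are adjacent only to each other and to $t$. A path in it has at most five
vertices.

\emph{Type II.} Write $x\to y$ if $xy\in K$, and $x\Rightarrow y$ if
$xyt\in K$ for some letter $t$. In both cases we speak of an \emph{arrow} and
call $x$ a \emph{predecessor} of $y$. By (F3), a letter has at most one
predecessor of each kind, obtained by applying a fixed partial map of $A$ to
all its coordinates.

\emph{Step 1: paths consisting of arrows are bounded.} Fix an arrow for each
edge of such a path. Every vertex of a directed segment is obtained from its
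last vertex by a partial map of $A$, so the segment has at most $(n+1)^n$
vertices. Call an inner vertex a \emph{fork} if both its arrows leave it, and
a \emph{junction} if both enter it. A sufficiently long path has three
consecutive forks $w_1,w_2,w_3$, none of them next to an end of the path. We
derive a contradiction.

Each of these forks $w$ has a coordinate that is a vertex of $\Pi$. Indeed, if
one of its arrows were $\Rightarrow$, then by (F3) the other would be
$w\to y$, where every coordinate of $y$ has the form $R(x)$. Such a letter has
no neighbour except $w$ and would be an end of the path. So both arrows are
$\to$. Their heads differ in some coordinate, and by (F3) that coordinate of
$w$ is a vertex.

Let $y$ be the junction between $w_1$ and $w_2$. Its neighbours on the path
satisfy $x\to y$ and $\bar y\Rightarrow y$. By (F1) and (F2), each coordinate
of $y$ has the form $\gamma_r$, for an arc $\gamma$, or $c_j$. The
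corresponding coordinate of $x$ is $\gamma_{r-1}$ or $L(c_j)$. If the second
possibility occurs, then $x$ has no predecessor and must be $w_1$ or $w_2$.
But then $r\geq3$, so no coordinate of $x$ is a vertex, which is impossible.
Thus all coordinates of $y$ have the form $\gamma_r$, and the corresponding
coordinates of $\bar y$ are $\bar\gamma_r$.

Follow the path away from the edge $\{y,\bar y\}$, starting at either of its
ends. Until we reach $w_1$ or $w_2$, we move against the arrows. Neither $y$
nor $\bar y$ is a fork, and each is the $\Rightarrow$-predecessor of the
other, so the first arrow is $\to$. After $j\leq r$ steps all coordinates have
the form $\gamma_{r-j}$. Thus the fork is not reached before step $r$. It is
reached at step $r$, because a letter whose coordinates are vertices has no
predecessor other than possibly itself.

Hence the segment from $w_1$ to $w_2$ carries a copy of the links and centres
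belonging to one edge. In this copy each label is represented by the letter
having that label in every coordinate. The same holds between $w_2$ and $w_3$.
We obtain a substitution of letters that sends $1,2,3$ to $w_1,w_2,w_3$ and
maps all links and centres of $K(\Pi)$ into $K$. Checking coordinates shows
that it also maps the chords and squares into $K$. It therefore maps $\bq_0$
into $K$. The image of $\alpha_r$ now has $\Rightarrow$-arrows to the images
of both $\bar\alpha_r$ and $\bar\beta_r$. These are different vertices of the
path, contrary to (F3).

\emph{Step 2: all paths are bounded.} Call a letter a \emph{hub} if all its
coordinates are labels. Every edge that is not an arrow contains the last
letter of a word of length three, and this letter is a hub. By Step~1, it
suffices to bound the number of hubs on a path. If $d=0$, there is only one
hub. Suppose that $d>0$.

Give $\gamma_i$ the \emph{level} $i$, each label the level $r$, and each
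element $L(t)$ the level $r-1$. Give $R(x)$ the level of $x$ plus one. In a
pair with product $\omega$ the level increases by one. In a triple with
product $\omega$, the first two levels are $(i-1,i)$ if the last entry is
$c_i$, and $(r,r)$ if it is $z$. Since $i<r$ for $i\in J$, any one of the
first level, the second level and the last entry determines the other two.

Associate a partition of $I$ with each vertex of the path. For a hub, use
equality of coordinates. For any other letter, use equality of their levels.
Remove from the path its two ends and the hub whose coordinates all equal $z$,
if it is present. We claim that consecutive remaining vertices have the same
partition.

If their edge comes from a two-letter word, neither vertex is a hub. Otherwise
the other vertex would have all coordinates of the form $L(t)$, or all of the
form $R(t)$, and would have only one neighbour. The claim then follows from
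the rule for pairs. If the edge comes from a word of length three with no hub
in its first two places, the claim follows from the rule for triples. If there
is a hub in one of these places, the word is a chord in every coordinate. Its
last letter has been removed, and its first two letters are hubs with the same
partition because $\pi$ is injective.

At most $(d+1)!$ hubs have a given partition, and the remaining vertices form
at most two paths. Thus the original path has at most $2(d+1)!+3$ hubs.
\end{proof}

\begin{thm}\label{thm:graphs}
In each of the above constructions, $\Var(A)$ is a limit variety, and $A$ is
its unique smallest generator up to isomorphism. Its greatest proper
subvariety is $\cM$, and all subvarieties of $\cM$ are Cross varieties. For
fixed $d>0$, different maps $\pi$ give different varieties.
\end{thm}
\begin{proof}
A basic language containing $\bu_0$ is plain, and its assignment is described
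by Lemma~\ref{lem:rigid}. An automorphism of $\Pi$ gives the language
$K(\Pi)$. Every other endomorphism identifies $1$ and $3$, so the induced
assignment sends $\bq_0$ to $\omega$. The constant assignments in that lemma
do so as well. Hence Lemma~\ref{lem:split} applies. Together with
Lemma~\ref{lem:graphnfb}, Proposition~\ref{pro:bounded} and
Lemma~\ref{lem:paths}, it proves all but the last assertion.

It remains to recover $\pi$ from the multiplication of $A$. The triples with
nonzero product are the words of $K(\Pi)$ of length three, and their last
entries are the labels. The triples whose first entry is neither a label nor
the second entry of a triple are the links ending in $c_2$. For $2\leq i\leq d$,
a triple beginning with the second entry of a triple ending in $c_i$ ends in
$c_{i+1}$. This identifies every $c_i$. Finally, $\pi(i)=j$ exactly when some
triple begins with $c_i,c_j$. Different maps $\pi$ thus give nonisomorphic
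smallest generators.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite[Theorem~1.1]{MY}, no ai-semiring with at most four elements generates
a limit variety, and some five-element ai-semiring that is not strongly
nonfinitely based does. Theorem~\ref{thm:odd} proves (1) for all odd $n\geq7$.

The varieties $\Var(SR_6)$ and $\Var(S_c(abc))$ are limit varieties with four
subvarieties each; see \cite[Section~5]{LRY} and \cite[Section~3]{RJZL}. Being
locally finite, their proper subvarieties are Cross varieties. We check that
their orders are six and eight.

The tables of $SR_6$ show that it is $\Syn(\{ab,ba,bc,cb,cd,dc\})$. A basic
language containing $ab+bc+cd$ is plain, and its assignment sends $a,b,c,d$ to
a walk in the path $[a],[b],[c],[d]$. If the language omits $ad$, this walk
traverses the whole path. Hence Lemma~\ref{lem:split} applies with
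$\bu_0=ab+bc+cd$ and $\bq_0=ad$. The semiring $S_c(abc)$ is the syntactic
semiring of the six permutations of $abc$. A basic language containing $abc$
is plain, and its assignment permutes the three letters. Hence
Lemma~\ref{lem:split} applies with $\bu_0=abc$ and $\bq_0=a$.

Theorem~\ref{thm:ten} gives order ten. By Theorem~\ref{thm:graphs} and
\eqref{eq:orders}, Type~I gives the orders $12$ and $14$, and Type~II with
$d=0$ gives $4r+12$ and $4r+14$ for every $r\geq1$. All these generators of
even order, and all generators of Type~II, belong to $\cN$. By
Lemma~\ref{lem:N}, none is strongly nonfinitely based. This proves (1).

For (2), let $n\geq132$ and put
\[
 d=\left\lceil\frac{n-20}{11}\right\rceil,\qquad p=n-20-10d.
\]
Then $d\geq p\geq d-10\geq\lfloor n/11\rfloor-12\geq0$. There are at least
$p!$ injective partial maps of $J$ with a domain of size $p$. By
\eqref{eq:orders} with $r=d+2$, each gives a semiring of order $10d+p+20=n$.
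By Theorem~\ref{thm:graphs}, the resulting varieties are distinct and have all
the required properties. Stirling's formula gives the asymptotic bound.
\end{proof}

\begin{remark}
Counting operation tables gives $\lambda(n)\leq n^{2n^2}$. Thus
$\log\lambda(n)$ lies between constant multiples of $n\log n$ and $n^2\log n$
for large $n$. We have not determined its exact order of growth.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} S. Burris and H. P. Sankappanavar, \emph{A Course in Universal
Algebra}, Springer, New York, 1981.

\bibitem{LRY} S. Lyu, M. Ren and M. Yue, \emph{A new limit variety of
additively idempotent semirings}, arXiv:2604.18588.

\bibitem{MY} Q. Ma and M. Yue, \emph{An additively idempotent semiring of
least order generating a limit variety}, arXiv:2611.13944.

\bibitem{NO} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez, \emph{Tree-depth,
subgraph coloring and homomorphism bounds}, European J. Combin. \textbf{27}
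(2006), 1022--1041.

\bibitem{Polak01} L. Pol\'ak, \emph{Syntactic semiring of a language}, in:
Mathematical Foundations of Computer Science 2001, Lecture Notes in Comput.
Sci. 2136, Springer, 2001, 611--620.

\bibitem{Polak04} L. Pol\'ak, \emph{A classification of rational languages by
semilattice-ordered monoids}, Arch. Math. (Brno) \textbf{40} (2004), 395--406.

\bibitem{RJZL} M. Ren, M. Jackson, X. Zhao and D. Lei, \emph{Flat extensions
of groups and limit varieties of additively idempotent semirings}, J. Algebra
\textbf{623} (2023), 64--85; arXiv:2208.13973.

\bibitem{SRG} X. Shao, M. Ren and Z. Gao, \emph{A nonfinitely based additively
idempotent semiring that is not strongly nonfinitely based and generates a
limit variety}, arXiv:2609.09220.

\bibitem{WW} A. Wang and L. Wang, \emph{The four five-element additively
idempotent semirings that generate limit varieties}, arXiv:2612.00756.

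\bibitem{Hard} \emph{The finite basis problem for semirings is hard},
preprint, arXiv:2612.42498.

\end{thebibliography}

\end{document}
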